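\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\LL{{\mathbb L}}
\def\Ac{{\mathcal A}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Ic{{\mathcal I}}
\def\Kc{{\mathcal K}}
\def\Lc{{\mathcal L}}
\def\Mc{{\mathcal M}}
\def\Nc{{\mathcal N}}
\def\Oc{{\mathcal O}}
\def\Sc{{\mathcal S}}
\def\Tc{{\mathcal T}}
\def\Uc{{\mathcal U}}
\def\dbcoh{D^b\operatorname{Coh}}
\def\wt{\widetilde}
\def\arw{\longrightarrow}
\def\RsHom{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}[section]
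\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Mukai duality for roofs via pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustka and Rampazzo proved that the two K3 surfaces of degree 12 attached to a hyperplane section of a roof are derived equivalent, that they move in a complete family, and that very generally they are Mukai dual and not isomorphic. We give a short proof which treats the roofs of type $D_4$ and $G_2^\dagger$ together. The bilinear form defining the hyperplane exhibits the two surfaces as orthogonal linear sections of spinor tenfolds, and the theorem then follows from Koszul complexes and one table of weights. The Fourier--Mukai kernel is explicit, and no Torelli theorem is needed to produce it.
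\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A K3 surface of degree 12 and Picard number one has exactly one Fourier--Mukai partner other than itself \cite{oguiso}. This duality, found by Mukai \cite{MukaiK3}, has been realized by orthogonal linear sections of the spinor tenfold (\cite{MukaiK3}, \cite{im}, \cite{kuznetsovV12}), by a Cremona transformation \cite{hl}, and by zero loci in six dimensional quadrics \cite{imouk3}.

The last construction comes from a \emph{roof} in the sense of Kanemitsu \cite{kanemitsu}. Two roofs give rise to K3 surfaces: the homogeneous roof of type $D_4$, and the non homogeneous roof of type $G_2^\dagger$. For the first one, Ito, Miura, Okawa and Ueda \cite[Sections 3 and 4]{imouk3} identified the general pair with a pair of orthogonal linear sections and then applied Mukai's theorem. The theorem for both roofs is due to Kapustka and Rampazzo \cite{kr}, whose proof has three parts. Derived equivalence is deduced from a cohomological Cayley trick and the derived Torelli theorem. Completeness of the family of type $G_2^\dagger$, which is the longest part, is obtained by reconstructing the quadric, the bundle and the section from the surface, through a study of Cayley bundles on intersections of two quadrics. Finally, the two surfaces are distinguished by computing an intersection matrix for each roof. Later the derived equivalence was also obtained from the associated flops, by mutations in \cite{xie} and by tilting bundles in \cite{haraG2, haraD4}.

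In this paper we replace all three parts with a single construction. The hyperplane section is given by a bilinear form. In type $D_4$ this form is a linear map between the half-spin representations of $\Spin(8)$, and its graph is the linear space used in \cite{imouk3}. We observe that in type $G_2^\dagger$ the form still defines a linear \emph{relation} of dimension eight, and that this relation cuts out the K3 surface on the spinor tenfold. The model in $\PP^6$ is the projection of this linear section from a point. Since the complement of the tenfold is a single orbit, every general projection arises in this way, and this gives completeness.

These two observations on the roof of type $G_2^\dagger$ are, to our knowledge, the new part of the argument. The facts on linear sections to which they reduce the theorem are known, but we prove them here, so that the proof relies neither on Mukai's description of the general K3 surface of degree 12 \cite{mukaigenus} nor on his duality. The kernel is the bundle of \cite{im} and \cite[Section 3]{kuznetsovV12}, and the computation of its $\Ext$ groups is modelled on Kuznetsov's approach to the homological projective duality of the spinor tenfold \cite{kuznetsovhyperplane}. The tools we quote are classical spinor algebra, Bott's theorem, the criterion of Bondal--Orlov and Bridgeland, and general facts on K3 surfaces. We do not revisit the complements in \cite{kr} on $\LL$-equivalence, odd dimensional pairs and matrix factorizations.

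In Section \ref{roofs} we state the theorem and give a common description of the two roofs. In Section \ref{spinors} we turn a K3 pair into a pair of linear sections. Section \ref{k3s} contains the proofs of completeness, derived equivalence and non-isomorphism.

\section{Roofs and K3 pairs}\label{roofs}

All varieties are complex, and $\PP(E)$ is the space of lines in $E$. Intersections and zero loci are taken as schemes.

\begin{definition}\cite[Definition 0.1, Proposition 1.5]{kanemitsu}
A roof is a Fano manifold $X$ of Picard number two with two different $\PP^{r-1}$-bundle structures $\pi:X\to B$ and $\wt\pi:X\to\wt B$, and a line bundle $\Lc$ of degree one on the fibers of both.
\end{definition}

Put $\Ec=\pi_*\Lc$ and $\wt\Ec=\wt\pi_*\Lc$. A nonzero section $\sigma$ of $\Lc$ defines a divisor $M\subset X$, and also sections of $\Ec$ and $\wt\Ec$, with zero loci $Y$ and $\wt Y$:
\begin{equation*}
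\begin{tikzcd}
 & & X\ar[swap]{dl}{\pi}\ar{dr}{\wt\pi} & & \\
Y\ar[hook]{r} & B & & \wt B\ar[hookleftarrow]{r} & \wt Y.
\end{tikzcd}
\end{equation*}
Locally over $B$ one has $\sigma=\sum_{i=1}^r t_i\sigma_i$, where the $t_i$ are homogeneous coordinates on the fibers and the $\sigma_i$ are the equations of $Y$. By the Jacobian criterion, $M$ is smooth if and only if $Y$ is smooth of codimension $r$, and likewise for $\wt Y$.

These zero loci are surfaces when $\dim X=2r+1$. By \cite[Theorem 5.12]{kanemitsu}, the roofs of this dimension are those of type $D_4$ and $G_2^\dagger$, described below; the classification plays no other role here. Their bases are quadrics, and we write $L$ and $\wt L$ for the hyperplane classes of $Y$ and $\wt Y$.

We denote by $\Kc_{12}$ the moduli space of polarized K3 surfaces of degree 12, and by $T_Y$ the transcendental lattice of a K3 surface $Y$. If $\operatorname{Pic}Y=\ZZ L$ and $L^2=12$, the discriminant group of $T_Y$ is canonically that of $\ZZ L$, which is cyclic of order 12 with generator $[L/12]$. The Mukai pairing is $(a,D,b)\cdot(a',D',b')=DD'-ab'-a'b$.

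The following statement collects Corollary 3.3, Proposition 4.8, Lemma 4.9, Corollary 4.10 and Proposition 4.11 of \cite{kr}.

\begin{theorem}\label{main}
Let $X$ be a roof of dimension $2r+1$, that is, of type $D_4$ or $G_2^\dagger$, and suppose that $M$ is smooth. Then $(Y,L)$ and $(\wt Y,\wt L)$ are polarized K3 surfaces of degree $12$, and the following hold.
\begin{enumerate}
\item A rank two vector bundle on $Y\times\wt Y$ is the kernel of an equivalence $\dbcoh(\wt Y)\simeq\dbcoh(Y)$.
\item As $\sigma$ varies, the surfaces $(Y,L)$ fill a dense open subset of $\Kc_{12}$. In particular, $Y$ has Picard number one for very general $\sigma$. In type $G_2^\dagger$, the surfaces $Y\subset\PP^6$ include, up to projective equivalence, the general projection of the general K3 surface of degree $12$ in $\PP^7$.
\item If $Y$ has Picard number one, then $\wt Y$ is the moduli space $\Mc_Y(2,L,3)$ of stable sheaves on $Y$ with Mukai vector $(2,L,3)$.
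\item If $Y$ has Picard number one, then up to sign there is a unique Hodge isometry $T_Y\simeq T_{\wt Y}$. It sends $[L/12]$ to $\pm7[\wt L/12]$, and $Y$ is not isomorphic to $\wt Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{kr} the generators of $H^0$ and $H^4$ are normalized to have product $+1$, and the vector in (3) is written $(2,1,-3)$.
\end{remark}

\subsection{The roofs of type \texorpdfstring{$D_4$ and $G_2^\dagger$}{D4 and G2}}\label{tworoofs}
We refer to \cite{chevalley} for spinors and triality. Let $P$ be a vector space of dimension four. The quadratic space $W=P\oplus P^\vee$ acts on $\wedge^\bullet P$ by wedge product and contraction, and
$$
S_+=\wedge^{\mathrm{even}}P,\qquad S_-=\wedge^{\mathrm{odd}}P
$$
are the half-spin representations of $\Spin(W)$. Each has an invariant symmetric form $\langle\ ,\ \rangle$, unique up to scale, whose quadric $Q_\pm\subset\PP(S_\pm)$ is the variety of pure spinors. For $[x]\in Q_\pm$, the subspace $\Sc_x=W\cdot x\subset S_\mp$ is isotropic of dimension four. These subspaces form a spinor bundle $\Sc$, and $y\in\Sc_x$ if and only if $x\in\Sc_y$.

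For subspaces $N_\pm\subset S_\pm$ we set
$$
B=Q_+\cap\PP(N_+),\qquad \wt B=Q_-\cap\PP(N_-),\qquad X=\{([x],[y])\in B\times\wt B\ |\ y\in\Sc_x\},
$$
and $\Lc=\Oc(1,1)$. The two roofs are obtained as follows.
\begin{itemize}
\item Type $D_4$: take $N_\pm=S_\pm$. Then $X=\PP(\Sc)=OG(3,8)$.
\item Type $G_2^\dagger$: take $N_+=a^\perp$ and $N_-=b^\perp$ for non isotropic vectors $a$ and $b$. Then $b$ is a nowhere vanishing section of $\Sc^\vee$ on the five dimensional quadric $B$, the quotient $\Gc=\Sc^\vee/\Oc$ is an Ottaviani bundle \cite{ottaviani}, and $X=\PP(\Gc^\vee)$. See also \cite[Section 4]{xie}.
\end{itemize}
The stabilizer of $b$ is a copy of $\Spin(7)$ with spin representation $S_+$, and it is transitive on the non isotropic lines of $S_+$ \cite{igusa}. In particular, the choice of $a$ and $b$ does not matter.

The common feature of the two cases is that
\begin{equation}\label{anisotropic}
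N_+^\perp\text{ and }N_-^\perp\text{ contain no nonzero isotropic vector.}
\end{equation}
Hence the map $\Sc_x\to N_-^\vee$ given by $z\mapsto\langle z,\cdot\rangle$ is injective. Since $\Sc_x^\perp=\Sc_x$, its cokernel is $(\Sc_x\cap N_-)^\vee$. Thus we have an exact sequence of vector bundles on $B$:
\begin{equation}\label{presentation}
0\arw\Sc(1)\overset{\iota}{\arw} N_-^\vee\otimes\Oc(1)\arw\Ec\arw0.
\end{equation}
Spinor bundles have no intermediate cohomology \cite[Theorem 2.3]{ottaviani}, so $H^1(B,\Sc(1))=0$. Therefore every section $\sigma$ of $\Lc$ is the restriction of a bilinear form $s:N_+\times N_-\to\CC$.

\section{Spinor tenfolds}\label{spinors}

\subsection{Pure spinors in dimension ten}
Put $P'=P\oplus\CC e$ and $V=P'\oplus P'^\vee$. The half-spin representations of $\Spin(V)$ are
$$
\Delta_+=\wedge^{\mathrm{even}}P'=S_+\oplus S_-,\qquad \Delta_-=\wedge^{\mathrm{odd}}P'=S_-\oplus S_+,
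$$
where a pair $(x,z)$ stands for $x+e\wedge z$. They are dual under the pairing which sends $(\alpha,\beta)$ to the component of degree five of $\alpha^t\wedge\beta$, where $t$ reverses the order of the factors. We scale the forms on $S_\pm$ so that this pairing reads
\begin{equation}\label{pairing}
\langle(x,z),(y,z')\rangle=\langle x,z'\rangle-\langle z,y\rangle .
\end{equation}
Let $\Sigma\subset\PP(\Delta_+)$ and $\wt\Sigma\subset\PP(\Delta_-)$ be the varieties of pure spinors. They are smooth of dimension ten. Sending a pure spinor $\alpha$ to its annihilator $U_\alpha\subset V$ identifies them with the two families of maximal isotropic subspaces of $V$. The open subset of $\Sigma$ on which the component of degree zero does not vanish is the affine space of spinors
\begin{equation}\label{chart}
\exp(\omega+e\wedge p)=(\exp\omega,\ p\wedge\exp\omega),\qquad \omega\in\wedge^2P,\quad p\in P.
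\end{equation}

The next lemma is well known; compare \cite[Section 3]{imouk3}.

\begin{lemma}\label{totalspace}
If $x\neq0$, then $[x,z]\in\Sigma$ if and only if $[x]\in Q_+$ and $z\in\Sc_x$. In other words, $\Sigma\setminus\{x=0\}$ is the total space of $\Sc(1)$ over $Q_+$. Moreover, $z$ is isotropic at every point $[x,z]\in\Sigma$. The same holds for $\wt\Sigma$ and $Q_-$.
\end{lemma}
\begin{proof}
On the chart \eqref{chart} the first claim holds because the spinors $\exp\omega$ form the corresponding chart of $Q_+$, and $P\wedge\exp\omega$ is a four dimensional subspace of $\Sc_{\exp\omega}$, hence all of it. As $S_+$ is irreducible, every $x\neq0$ has a $\Spin(W)$-translate with nonzero component of degree zero, so the claim holds in general. Thus $z$ is isotropic on a dense subset of $\Sigma$, hence everywhere. Clifford multiplication by a non isotropic vector of $W$ carries these statements to $\wt\Sigma$.
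\end{proof}

\subsection{The linear relation of a hyperplane section}
To a bilinear form $s$ on $N_+\times N_-$ we attach the subspaces
\begin{align*}
\Lambda_s&=\{(x,z)\in N_+\oplus S_-\ |\ \langle z,y\rangle=s(x,y)\text{ for all }y\in N_-\}\subset\Delta_+,\\
\wt\Lambda_s&=\{(y,z')\in N_-\oplus S_+\ |\ \langle x,z'\rangle=s(x,y)\text{ for all }x\in N_+\}\subset\Delta_-.
\end{align*}
The projection $\Lambda_s\to N_+$ is surjective with kernel $N_-^\perp$, so $\dim\Lambda_s=8$. Conversely, a subspace of $S_+\oplus S_-$ which projects onto $N_+$ with kernel $N_-^\perp$ is the same as a linear map $N_+\to S_-/N_-^\perp=N_-^\vee$. Hence \emph{every} such subspace is of the form $\Lambda_s$.

\begin{proposition}\label{key}
Let $s$ be a bilinear form restricting to $\sigma$. Then $\wt\Lambda_s=\Lambda_s^\perp$, and the projections to the first component are isomorphisms
$$
\Sigma\cap\PP(\Lambda_s)\simeq Y,\qquad \wt\Sigma\cap\PP(\Lambda_s^\perp)\simeq\wt Y
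$$
preserving the hyperplane classes.
\end{proposition}
\begin{proof}
On $\Lambda_s\times\wt\Lambda_s$ the pairing \eqref{pairing} equals $s(x,y)-s(x,y)=0$, and both spaces have dimension eight. This proves the first claim.

If $(0,z)\in\Lambda_s$, then $z\in N_-^\perp$. By \eqref{anisotropic} and Lemma \ref{totalspace}, no such spinor is pure, so $\Sigma\cap\PP(\Lambda_s)$ lies in the total space of $\Sc(1)$. There, the condition $x\in N_+$ restricts the base to $B$. The remaining equations of $\Lambda_s$ say that $\iota(z)=s$, where $s$ is regarded as a section of $N_-^\vee\otimes\Oc(1)$. By \eqref{presentation}, $\iota$ is the inclusion of a subbundle with quotient $\Ec$. Hence the scheme of solutions projects isomorphically onto the zero scheme of the image of $s$ in $\Ec$, which is $Y$. The argument for $\wt Y$ is the same.
\end{proof}

\begin{remark}\label{projection}
In type $D_4$ the map $\PP(\Lambda_s)\to\PP(N_+)$ is an isomorphism, and we recover the description in \cite{imouk3}. In type $G_2^\dagger$ it is the projection $\PP^7\dashrightarrow\PP^6$ from the point $o=[0,b]\notin\Sigma$.
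\end{remark}

\section{K3 surfaces of degree 12}\label{k3s}

\subsection{Homogeneous vector bundles on the spinor tenfold}
Let $\Uc$ and $\wt\Uc$ be the tautological rank five bundles on $\Sigma$ and $\wt\Sigma$. Recall that $\det\Uc^\vee=\Oc(2)$, that the tangent bundle is $\Tc_\Sigma=\wedge^2\Uc^\vee$, and hence that the canonical bundle is $\Oc(-8)$. The following lemma contains the vanishings that we need.

\begin{lemma}\label{bott}
If $\Ac$ is one of $\Oc$, $\Uc$, $\Uc^\vee$, $\Uc^\vee\otimes\Uc$, $\Tc_\Sigma$, then $H^\bullet(\Sigma,\Ac(-j))=0$ for $1\leq j\leq7$. Moreover, $H^\bullet(\Sigma,\Uc)=0$, $\End(\Uc)=\CC$ and $H^1(\Sigma,\Tc_\Sigma)=0$.
\end{lemma}
\begin{proof}
By Bott's theorem \cite{bott}, the irreducible homogeneous bundle of weight $\lambda$ has no higher cohomology if $\lambda$ is dominant, and no cohomology at all if $\lambda+\rho$ is orthogonal to a root. Here $\rho=(4,3,2,1,0)$, and $\Oc(1)$ has weight $(\frac12,\dots,\frac12)$. So the twist by $\Oc(-j)$ has no cohomology whenever two entries of $\lambda+\rho$ add up to $j$. Writing $\Uc^\vee\otimes\Uc=\Oc\oplus\operatorname{ad}\Uc$, we read off the claims from this table:
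$$
\begin{array}{c|c|c}
 & \lambda+\rho & \text{sums of two entries}\\ \hline
\Oc & (4,3,2,1,0) & 1,\dots,7\\
\Uc^\vee & (5,3,2,1,0) & 1,\dots,8\\
\Uc & (4,3,2,1,-1) & 0,\dots,7\\
\operatorname{ad}\Uc & (5,3,2,1,-1) & 0,\dots,8\\
\Tc_\Sigma & (5,4,2,1,0) & 1,\dots,7,\ 9
\end{array}
$$
For the untwisted bundles $\Oc$ and $\Tc_\Sigma$ we use that their weights are dominant.
\end{proof}

\subsection{Completeness of the families}
Let $\Gamma\subset G(8,\Delta_+)$ be the set of subspaces $\Lambda$ for which $\Sigma\cap\PP(\Lambda)$ is a smooth surface. It is open and dense by Bertini's theorem. By Proposition \ref{key}, $M$ is smooth if and only if $\Lambda_s\in\Gamma$.

We recall that $\Kc_{12}$ is irreducible and that its very general point has Picard number one. The deformations of a polarized K3 surface $Y$ are unobstructed, and their tangent space is a hyperplane in $H^1(Y,\Tc_Y)$. For these facts see \cite[Chapter 6]{huybrechts}. The next lemma goes back to \cite{mukaigenus}.

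\begin{lemma}\label{kodairaspencer}
For $\Lambda\in\Gamma$, the surface $Y=\Sigma\cap\PP(\Lambda)$ is a K3 surface of degree $12$, embedded by a complete linear system. The classifying map $\Gamma\to\Kc_{12}$ is open.
\end{lemma}
\begin{proof}
The canonical bundle of $Y$ is trivial by adjunction. The Koszul resolution of $\Oc_Y$ has terms $\wedge^j\Lambda^\perp\otimes\Oc(-j)$ for $0\leq j\leq8$. Together with Lemma \ref{bott} it gives $h^0(\Oc_Y)=1$, $h^1(\Oc_Y)=0$ and $H^0(\Oc_Y(1))=\Lambda^\vee$. So $Y$ is a K3 surface, and $L^2=12$ by Riemann--Roch.

It also follows that $H^0(\Nc_{Y|\Sigma})=\Lambda^\vee\otimes(\Delta_+/\Lambda)$ is the tangent space to $\Gamma$. By the normal sequence, the cokernel of the Kodaira--Spencer map $H^0(\Nc_{Y|\Sigma})\to H^1(\Tc_Y)$ embeds in $H^1(\Tc_\Sigma|_Y)$. In the Koszul resolution of $\Tc_\Sigma|_Y$, the only contribution to this group is
$$
H^9(\Sigma,\Tc_\Sigma(-8))=H^1(\Sigma,\Omega_\Sigma)^\vee=\CC .
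$$
Hence the Kodaira--Spencer map is onto the hyperplane of polarized deformations, and the classifying map is open.
\end{proof}

Together with Proposition \ref{key} and the symmetry between $\Sigma$ and $\wt\Sigma$, this proves the opening assertion of Theorem \ref{main}.

\begin{proposition}\label{complete}
For each of the two roofs, the $\Spin(V)$-translates of the subspaces $\Lambda_s$ form a dense open subset of $G(8,\Delta_+)$. Moreover, Theorem \emph{\ref{main}(2)} holds.
\end{proposition}
\begin{proof}
In type $D_4$ the $\Lambda_s$ are all the subspaces complementary to $S_-$, so they already form a dense open subset.

In type $G_2^\dagger$, consider the irreducible variety $I$ of pairs $(q,\Lambda)$ with $\Lambda\in G(8,\Delta_+)$ and $q\in\PP(\Lambda)\setminus\Sigma$. The group $\Spin(V)$ is transitive on $\PP(\Delta_+)\setminus\Sigma$ \cite{igusa}, so $I$ is a homogeneous fiber bundle over this orbit. Its fiber over $o=[0,b]$ consists of all $\Lambda$ containing $(0,b)$. On a dense open subset of this fiber, $\Lambda\cap S_-=\CC b$ and $\Lambda$ projects onto a nondegenerate hyperplane of $S_+$. An element of the stabilizer of $b$ in $\Spin(W)$ moves this hyperplane to $N_+$ (Section \ref{tworoofs}), and so it moves $\Lambda$ to some $\Lambda_s$. Thus the translates of the pairs $(o,\Lambda_s)$ form a dense open subset of $I$, and its image in $G(8,\Delta_+)$ is open and dense.

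In both cases, Proposition \ref{key} and Lemma \ref{kodairaspencer} show that the surfaces $(Y,L)$ fill a nonempty open subset of the irreducible space $\Kc_{12}$. The assertion about projections follows from the density in $I$ and Remark \ref{projection}.
\end{proof}

\subsection{Fourier--Mukai transform}
From now on $M$ is smooth, $\Lambda=\Lambda_s$, and we identify $Y$ and $\wt Y$ with the linear sections of Proposition \ref{key}. Thus \emph{every point of $\wt Y$ is a linear equation of $Y$}. The symmetric form on $V$ defines a map $\Uc\to\wt\Uc^\vee$ on $\Sigma\times\wt\Sigma$, and we put
$$
\Fc=\coker(\Uc\to\wt\Uc^\vee)|_{Y\times\wt Y}.
$$
For $\beta\in\wt\Sigma$, let $H_\beta\subset\Sigma$ be the corresponding hyperplane section, and let $F_\beta$ be the cokernel of $\Uc\to U_\beta^\vee\otimes\Oc$ on $\Sigma$. For $\beta\in\wt Y$, the restriction of $\Fc$ to $Y\times\{\beta\}$ is $E_\beta:=F_\beta|_Y$.

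\begin{lemma}\label{pfaffian}
There is an exact sequence
\begin{equation}\label{resolution}
0\arw\Uc\arw U_\beta^\vee\otimes\Oc_\Sigma\arw F_\beta\arw0.
\end{equation}
The sheaf $F_\beta$ is an $\Oc_{H_\beta}$-module, locally free of rank two on the smooth locus of $H_\beta$, and $\End(F_\beta)=\CC$.
\end{lemma}
\begin{proof}
We may take $\beta=e$, so that $U_\beta=P^\vee\oplus\CC e$. At the point \eqref{chart}, the fiber of $\Uc$ consists of the vectors $u-u\lrcorner(\omega+e\wedge p)$ with $u\in P'^\vee$. So on this chart the map $\Uc\to U_\beta^\vee\otimes\Oc$ has block matrix
$$
\begin{pmatrix}-\omega&*\\0&1\end{pmatrix},
$$
and $F_\beta$ is the cokernel of the generic skew $4\times4$ matrix $\omega$. The equation of $H_\beta$ is $\Pf(\omega)$. Now $\omega$ is generically invertible, its cokernel is annihilated by $\Pf(\omega)$, and it has rank two at the smooth points of $\{\Pf(\omega)=0\}$. This proves the local assertions on the chart. They then hold everywhere: by Witt's theorem the orbits on $\Sigma$ of the stabilizer of $[\beta]$ are classified by $\dim(U_\alpha\cap U_\beta)\in\{0,2,4\}$, and the chart meets all three.

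Since $H^\bullet(\Uc)=0$, the surjection in \eqref{resolution} is the evaluation map of $H^0(F_\beta)$. So an endomorphism of $F_\beta$ lifts to an endomorphism of $U_\beta^\vee\otimes\Oc$ preserving $\Uc$. The lift is a scalar on $\Uc$ by Lemma \ref{bott}, hence a scalar, because $\Uc$ has full rank.
\end{proof}

As $Y$ is a transverse intersection, $H_\beta$ is smooth along $Y$ for every $\beta\in\wt Y$. Hence all fibers of $\Fc$ have dimension two, and $\Fc$ is a vector bundle.

\begin{proposition}\label{orthogonality}
For distinct points $\beta,\gamma\in\wt Y$ one has $\End(E_\beta)=\CC$ and $\Ext_Y^\bullet(E_\beta,E_\gamma)=0$.
\end{proposition}
\begin{proof}
The resolution \eqref{resolution} and Lemma \ref{bott} give, for all $\beta,\gamma\in\wt\Sigma$,
\begin{equation}\label{window}
\Ext_\Sigma^\bullet(F_\beta,F_\gamma(-j))=0\qquad\text{for }1\leq j\leq7 .
\end{equation}
We use this twice, noting that any basis of $\Lambda^\perp$ is a regular sequence defining $Y$ in $\Sigma$.

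First, complete $\beta$ to a basis of $\Lambda^\perp$ and let $K$ be the Koszul complex of the seven new forms. Near $Y$ the sheaf $F_\beta$ is locally free on $H_\beta$, so $F_\beta\otimes K$ is a resolution of $E_\beta$. Its terms are $F_\beta$ and sums of copies of $F_\beta(-j)$ with $1\leq j\leq 7$. By \eqref{window} and Lemma \ref{pfaffian},
$$
\End(E_\beta)=\Hom_\Sigma(F_\beta,E_\beta)=\Hom_\Sigma(F_\beta,F_\beta)=\CC.
$$

Next, complete $\beta,\gamma$ to a basis of $\Lambda^\perp$ and let $K'$ be the Koszul complex of the six new forms. The twists occurring in $K'(-1)$ are $-1,\dots,-7$, so by \eqref{window} the complex
$$
C=\RsHom(F_\beta,\Oc_\Sigma)\otimes^{\mathbf L}F_\gamma\otimes K'(-1)
$$
has no hypercohomology. It is supported on $Y$. Near $Y$, duality for the divisor $H_\beta$ gives $\RsHom(F_\beta,\Oc_\Sigma)\simeq F_\beta^\vee(1)[-1]$, where $F_\beta^\vee$ is the dual bundle on $H_\beta$. Since $\Oc_{H_\beta}\otimes^{\mathbf L}\Oc_{H_\gamma}\otimes K'\simeq\Oc_Y$, we obtain $C\simeq E_\beta^\vee\otimes E_\gamma[-1]$. Therefore $H^\bullet(Y,E_\beta^\vee\otimes E_\gamma)=0$.
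\end{proof}

\begin{corollary}\label{equivalence}
The functor $\Phi:\dbcoh(\wt Y)\to\dbcoh(Y)$ with kernel $\Fc$ is an equivalence, and $v(E_\beta)=(2,L,3)$. If $Y$ has Picard number one, then $\beta\mapsto E_\beta$ is an isomorphism $\wt Y\simeq\Mc_Y(2,L,3)$.
\end{corollary}
\begin{proof}
By the criterion of Bondal--Orlov and Bridgeland (\cite{bondalorlov}, \cite[Theorem 1.1]{bridgeland}), a vector bundle on a product of two projective K3 surfaces defines an equivalence if its restrictions $E_\beta$ are simple and $\Ext^\bullet(E_\beta,E_\gamma)=0$ for $\beta\neq\gamma$. This is Proposition \ref{orthogonality}.

The map $U_\alpha\to U_\beta^\vee$ has kernel $U_\alpha\cap U_\beta$ and cokernel $(U_\alpha\cap U_\beta)^\vee$. So there is an exact sequence
$$
0\arw E_\beta^\vee\arw\Uc|_Y\arw U_\beta^\vee\otimes\Oc_Y\arw E_\beta\arw0,
$$
which gives $2c_1(E_\beta)=2L$. Thus $v(E_\beta)=(2,L,t)$ for some $t$, and $0=-\chi(E_\beta,E_\gamma)=12-4t$ gives $t=3$.

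Suppose that $Y$ has Picard number one. A vector of square 12 in an even lattice is primitive, so $\operatorname{Pic}Y=\ZZ L$. If $E_\beta$ were not slope stable, it would have a quotient $\Ic_Z(kL)$ with $Z$ finite and $k\leq0$. This quotient is globally generated, so it is $\Oc_Y$. The surjection $U_\beta^\vee\otimes\Oc_Y\to E_\beta\to\Oc_Y$ splits, so $\Oc_Y$ is a direct summand of the simple bundle $E_\beta$, which is absurd. Hence $\Fc$ defines a morphism $\wt Y\to\Mc_Y(2,L,3)$, injective by Proposition \ref{orthogonality}. The vector $(2,L,3)$ is isotropic, and all semistable sheaves with this vector are stable, so the target is a smooth irreducible projective surface \cite[Theorem 1.4]{Mukai87}. The morphism is therefore an isomorphism.
\end{proof}

This proves parts (1) and (3) of Theorem \ref{main}.

\subsection{Non isomorphic K3 surfaces}
We use two general facts. First, an equivalence between the derived categories of K3 surfaces induces a Hodge isometry of their Mukai lattices, compatible with Mukai vectors (\cite{Mukai87}, \cite{orlov}). Second, if $Y$ has Picard number one, the only Hodge isometries of $T_Y$ are $\pm\operatorname{Id}$ (\cite[proof of Lemma 4.1]{oguiso}, \cite[Corollary 3.3.5]{huybrechts}). As in \cite{oguiso} and \cite{kr}, we separate the two surfaces by means of discriminant groups.

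\begin{proof}[Proof of Theorem \emph{\ref{main}(4)}]
Let $\phi:\wt H(\wt Y,\ZZ)\to\wt H(Y,\ZZ)$ be the isometry induced by $\Phi$, so that $\phi(0,0,1)=(2,L,3)$. It restricts to a Hodge isometry $T_{\wt Y}\simeq T_Y$, which is the only one up to sign. In particular $\operatorname{Pic}\wt Y=\ZZ\wt L$.

The Mukai lattices are unimodular, so we may compute the action on discriminant groups on the orthogonal complements of $T_{\wt Y}$ and $T_Y$. The complement of $T_Y$ is $\ZZ\oplus\ZZ L\oplus\ZZ$, with dual lattice $\ZZ\oplus\ZZ\frac{L}{12}\oplus\ZZ$. Hence there are integers $m,k,n$ with
$$
\phi\bigl(0,\tfrac1{12}\wt L,0\bigr)=\bigl(m,\tfrac{k}{12}L,n\bigr),
$$
and $\phi$ sends $[\wt L/12]$ to $k[L/12]$. This vector is orthogonal to $(2,L,3)$ and has square $\frac1{12}$, that is,
$$
k=3m+2n,\qquad k^2-24mn=1 .
$$
It follows that $\epsilon:=3m-2n$ satisfies $\epsilon^2=1$. From $k=\epsilon+4n=-\epsilon+6m$ we get $k\equiv-7\epsilon\pmod{12}$. Since $7^2\equiv1\pmod{12}$, every Hodge isometry $T_Y\simeq T_{\wt Y}$ sends $[L/12]$ to $\pm7[\wt L/12]$.

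An isomorphism $Y\simeq\wt Y$ would send $L$ to $\wt L$, so it would induce a Hodge isometry sending $[L/12]$ to $[\wt L/12]$. This is impossible, because $\pm7\not\equiv1\pmod{12}$.
\end{proof}

\end{document}
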